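\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}

\title{Combinatorial Redundancy Detection without Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ linear equations in $n+d$ nonnegative variables, with a $d$-dimensional feasible region defined by $s$ nonredundant constraints. Fukuda, G\"artner and Szedl\'ak proved that these constraints can be found from the signs of the dictionaries alone, in time $\mathcal{O}(d\cdot(n+d)\cdot s^{d-1}\cdot LP(s,d)+d\cdot s^d\cdot LP(n,d))$. Here $LP(n,d)$ is the cost of one linear program.

We give a short proof of their theorem. If the constraints $x_i\geq 0$ are tightened to $x_i\geq\epsilon^i$, then the last nonbasic variable of any feasible dictionary defines a facet of the original region. This observation replaces their recursion on the dimension. It also lowers the bound to $\mathcal{O}((n+d)\cdot LP(s,d)+s\cdot LP(n,d))$, with no general position assumption.
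\end{abstract}

\section{Introduction}

Many of the inequalities that describe a polyhedron may be superfluous, and one would like to identify them quickly. We study this task for systems
\begin{equation}\label{eq:system}
x_B=b-Ax_N,\qquad x_i\geq 0\quad\forall i\in E:=B\cup N,
\end{equation}
with disjoint index sets of sizes $|B|=n$ and $|N|=d\geq 1$. An index $r$ is \emph{redundant} if the constraint $x_r\geq 0$ follows from the rest of the system. One linear program (LP), at cost $LP(n,d)$, decides this for one index.

Clarkson~\cite{Clarkson} showed how to do better when the number $s$ of nonredundant indices is small. He tests each constraint only against the nonredundant ones found so far. Whenever they fail to imply it, he finds a new nonredundant constraint by a numerical computation, which for inequalities amounts to shooting a ray from an interior point.

Fukuda, G\"artner and Szedl\'ak~\cite{FGS} asked what can be done if only the signs of the dictionary entries are available. Their main theorem \cite[Section 5.1]{FGS} says that the nonredundant indices of a full-dimensional system can still be found in time
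\begin{equation}\label{eq:old}
\mathcal{O}\Big(\sum_{i=0}^{d-1}\big((n+d)\cdot s^i\cdot LP(s,d-i)+s^{i+1}\cdot LP(n,d-i)\big)\Big),
\end{equation}
and hence within the first bound of the abstract. The difficulty lies in degenerate vertices. At such a vertex they pass to the cone of tight constraints and solve a whole redundancy problem in dimension $d-1$. The proof uses two certificate theorems, a localization lemma, a homogenization lemma and a recurrence. They leave open whether the exponential dependence on $d$ can be avoided. Avis and Jordan~\cite{AJ} still report this dependence in 2024, and we know of no earlier simplification of the proof.

\paragraph*{Statement of Results.}
Theorem~\ref{thm:main} solves the same problem in the same model in time
\[
\mathcal{O}\big((n+d)\cdot LP(s,d)+s\cdot LP(n,d)\big).
\]
This is the term $i=0$ of (\ref{eq:old}), so the theorem of \cite{FGS} follows. In \cite{FGS} this bound is reached only if no redundant constraint touches the feasible region.

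The proof has a single lemma, which finds a new nonredundant constraint by solving one perturbed LP. The only outside result it needs is the fundamental theorem of linear programming. The certificate theorems of \cite{FGS} are not used, but for completeness we prove them as well (Theorem~\ref{thm:cert}).

Several ingredients are old. The outer loop is Clarkson's. Perturbation by powers of $\epsilon$ goes back to Charnes~\cite{Charnes} and to Dantzig, Orden and Wolfe~\cite{DOW}. That it can be simulated on signs is already used in \cite[Section 5.2]{FGS}. There the constraints are relaxed once and the relaxed system is analyzed, so redundant constraints may remain in the output. We tighten the constraints, reorder them before each LP, and keep only one index of the solution. In the dual picture, this perturbation corresponds to a pulling triangulation~\cite{Lee}. Joswig and Ziegler \cite[Section 6]{JZ} use such triangulations, with the known vertices ordered first, to certify that the description of a polytope is incomplete.

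\section{Basics}

Let $X\subseteq\R^E$ be the $d$-dimensional affine space of solutions of the equations in (\ref{eq:system}), and let $P=\{x\in X\mid x\geq 0\}$. A set $N\subseteq E$ is a \emph{nonbasis}, and $B=E\setminus N$ a \emph{basis}, if the variables $x_N$ form a coordinate system on $X$. Its \emph{dictionary} is the matrix of coefficients in
\[
x_i=d_{ig}+\sum_{j\in N}d_{ij}x_j\qquad(i\in B,\ x\in X),
\]
where the extra index $g$ labels the constant column.

The dictionary, its basis and its nonbasis are called \emph{feasible} if $d_{ig}\geq 0$ for all $i\in B$. They are \emph{optimal} for minimizing $x_r$ if, in addition, either $r\in N$ or $d_{rj}\geq 0$ for all $j\in N$. The objective may also be given by an extra row that carries no sign constraint. We use the following textbook fact~\cite{Chvatal,FT}.

\begin{Proposition}\label{prop:lp}
A feasible LP in dictionary form either has an optimal dictionary or is unbounded. Starting from any basis, the criss-cross method finds an optimal basis or detects unboundedness in finitely many pivots, looking only at the signs of the dictionaries.
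\end{Proposition}

\section{Combinatorial Redundancy}\label{sec:model}

We work in the model of \cite{FGS}. One basis is given, and for any basis a \emph{dictionary oracle} returns the matrix of signs of the $d_{ij}$. We write $LP(k,d)$ for the time needed to solve, in the sense of Proposition~\ref{prop:lp} but by any method, an LP with at most $k$ rows and $d$ nonbasic variables that is given by such an oracle. This includes reading the oracle's answers. An LP on a subsystem reads only its own rows.

As in \cite{FGS}, we assume $\dim P=d$. Zero rows are redundant and visible in the first dictionary, so we delete them. Then no $x_i$ vanishes identically on $X$, and every interior point of $P$ has $x_i>0$ for all $i$.

A set $S\subseteq E$ \emph{implies} $r$ if every $x\in X$ with $x_S\geq 0$ has $x_r\geq 0$. It \emph{defines} $P$ if it implies every $r\in E$. From now on, $s$ is the least size of a set that defines $P$, and $S'$ is the set of nonredundant indices.

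Every defining set contains $S'$. In \cite{FGS} it is taken for granted that $S'$ itself defines $P$. In that case $s=|S'|$, and $S'$ is the only defining set of this size. The property can fail when constraints are repeated: in the system $x_2=x_1$, both indices are redundant. We cover such systems too, and call $i\neq j$ \emph{copies} of each other if $x_i$ is a positive multiple of $x_j$ on $X$.

\section{Certificates}

This section is independent of the next. Following \cite{FGS}, a basis is \emph{$r$-redundant} if $r\in B$ and all entries of row $r$ are nonnegative. It is \emph{$r$-nonredundant} if it is feasible, $r\in N$, and $d_{ir}\leq 0$ whenever $d_{ig}=0$.

\begin{Theorem}[Certificates \cite{FGS}]\label{thm:cert}
An index $r$ is redundant if and only if some basis is $r$-redundant, and this basis can be chosen feasible. It is nonredundant if and only if some basis is $r$-nonredundant.
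\end{Theorem}

\begin{proof}
Replace $x_r\geq 0$ by $x_r\geq-\epsilon$ and minimize $x_r$. This LP is feasible and bounded, so it has an optimal basis. Passing to the variable $x_r+\epsilon$ changes only column $g$. If $r\in B$, then $d_{rg}$ becomes $d_{rg}+\epsilon$. If $r\in N$, then each $d_{ig}$ becomes $d_{ig}-\epsilon d_{ir}$. Hence, for small $\epsilon>0$, the optimal bases are exactly the feasible $r$-redundant bases and the $r$-nonredundant bases, and one of the two kinds exists.

For any $r$-redundant basis, $N$ implies $r$ and $r\notin N$, so $r$ is redundant. For an $r$-nonredundant basis, the point with $x_r=-\epsilon$ and $x_{N\setminus\{r\}}=0$ violates only $x_r\geq 0$, so $r$ is nonredundant.
\end{proof}

\section{An Output Sensitive Algorithm without Recursion}

\subsection{Redundancy Detection}

Given $r\in E$ and a numbering of $E$ by $1,\dots,n+d$, consider the \emph{tightened LP}
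\begin{equation}\label{eq:tight}
\begin{array}{ll}
\mbox{minimize} & x_r\\
\mbox{subject to} & x\in X,\qquad x_i\geq\epsilon^i\quad\forall i\in E,
\end{array}
\end{equation}
where $\epsilon>0$ is sufficiently small. The algorithm never needs a value for $\epsilon$. It maintains one set $S$, and each numbering is used only within one call of Extend.

\begin{tabbing}
123 \= 123 \= 123 \= 123 \= \kill
\> Procedure Extend($r$);\\
\> {\bf begin}\\
\> \> number $E$ so that the elements of $S$ come first;\\
\> \> find an optimal nonbasis $N$ of (\ref{eq:tight});\\
\> \> $S:=S\cup\{\max N\}$;\\
\> \> {\bf return} $N$;\\
\> {\bf end}.\\[2mm]
\> Algorithm Detect;\\
\> {\bf begin}\\
\> \> $S:=\emptyset$; choose any $r_0\in E$;\\
\> \> {\bf repeat} $N_0:={}$Extend($r_0$) {\bf until} the call leaves $S$ unchanged;\\
\> \> {\bf for} each $r\in E$ {\bf do}\\
\> \> \> {\bf while} $S$ does not imply $r$ {\bf do} Extend($r$);\\
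\> \> output $S$;\\
\> {\bf end}.
\end{tabbing}

The only purpose of the repeat loop is to put a nonbasis into $S$, so that the subsystem $S$ has dictionaries.

\begin{Theorem}\label{thm:main}
Using only the dictionary oracle, the algorithm outputs a set of $s$ indices that defines $P$, in time
\[
\mathcal{O}\big((n+d)\cdot LP(s,d)+s\cdot LP(n,d)\big).
\]
In particular, it outputs $S'$ whenever $S'$ defines $P$.
\end{Theorem}

We derive the theorem from the following lemma.

\begin{Lemma}\label{lem:last}
For every numbering and every $r$, the LP (\ref{eq:tight}) has an optimal nonbasis, and one can be found with the oracle in time $\mathcal{O}(LP(n,d))$. If $N$ is such a nonbasis and $t=\max N$, then
\begin{enumerate}
\item[(a)] $N$ implies $r$;
\item[(b)] every set that defines $P$ contains $t$ or a copy of $t$, and every copy of $t$ is larger than $t$.
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
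An index $t$ that is newly added to $S$ is larger than all earlier elements of $S$. By (b), none of them is a copy of $t$. So no two elements of $S$ are copies, while every defining set contains each of them or a copy of it. Hence $|S|\leq s$ throughout.

Since $S$ is numbered first, a call of Extend leaves $S$ unchanged if and only if $N\subseteq S$. Thus the repeat loop ends with $N_0\subseteq S$. In the while loop, $N$ implies $r$ by (a) and $S$ does not, so $N\not\subseteq S$ and $S$ grows. Therefore the algorithm stops after at most $s+1$ calls. At that point $S$ implies every $r$, so it defines $P$ and $|S|=s$.

The while condition is tested at most $n+d+s\leq 2(n+d)$ times. The test is trivial for $r\in S$. Otherwise we minimize $x_r$ subject to $x\in X$ and $x_S\geq 0$, starting from $N_0$. This LP is feasible. Its dictionary at a nonbasis $N\subseteq S$ consists of the rows $(S\setminus N)\cup\{r\}$ of the full dictionary, and there are at most $s$ of them. The set $S$ implies $r$ if and only if we reach an optimal dictionary with $d_{rg}\geq 0$. So a test costs $LP(s,d)$ and a call costs $\mathcal{O}(LP(n,d))$. As $s\geq|N_0|\geq 1$, the bound follows.
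\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:last}]
For small $\epsilon$, an interior point of $P$ is feasible for (\ref{eq:tight}), and the objective is bounded below by $0$. So an optimal nonbasis exists by Proposition~\ref{prop:lp}.

Give column $g$ the number $0$. The \emph{leading entry} of a row is its nonzero entry with the smallest column number. Passing to the variables $x_i-\epsilon^i$ changes only column $g$ of a dictionary, where the entry of row $i$ becomes
\[
d_{ig}+\sum_{j\in N}d_{ij}\epsilon^j-\epsilon^i .
\]
The exponents are distinct, so for small $\epsilon$ the nonzero term of lowest degree determines the sign. One $\epsilon$ works for all of the finitely many bases. Thus a single pass over an answer of the oracle yields the signed dictionary of (\ref{eq:tight}), and this LP can be solved in time $\mathcal{O}(LP(n,d))$. We also see that a basis is feasible for (\ref{eq:tight}) if and only if its original dictionary satisfies
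\begin{equation}\label{eq:lead}
\text{the leading entry of each row $i$ is positive and lies in a column $j<i$.}
\end{equation}

(a) This is clear if $r\in N$. Otherwise $d_{rj}\geq 0$ for all $j\in N$ by optimality, and $d_{rg}\geq 0$ by (\ref{eq:lead}). So $x_N\geq 0$ gives $x_r\geq 0$.

(b) Let $y\in X$ be the point with
\[
y_t=-\epsilon^t,\qquad y_j=\epsilon^j\quad\forall j\in N\setminus\{t\},
\]
and let $i\in B$. If the leading entry of row $i$ is not in column $t$, then $y_i>0$ for small $\epsilon$, by (\ref{eq:lead}). If it is in column $t$, which is the last column, then the row reads $x_i=d_{it}x_t$. By (\ref{eq:lead}), $i$ is then a copy of $t$ and $i>t$.

So $y$ violates only the constraints of $t$ and of copies of $t$ that are larger than $t$. Since $y\notin P$, every set that defines $P$ contains one of these indices. Since $y_t<0$, every copy of $t$ is among them.
\end{proof}

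\noindent
\textbf{Remark:} The algorithm determines $S'$ even when $S'$ does not define $P$. An index with a copy is redundant, and by (b) an output index without a copy is nonredundant. So $S'$ consists of the output indices without copies. The copies of $t$ can be read off when $t$ is found: they are the rows whose only nonzero sign is a $+$ in column $t$.

\subsection{Discussion}

Tightening does not preserve redundancy, and the proof does not need it to. In the system $x_1=x_2+x_3$, the index $1$ is redundant, but $x_1\geq\epsilon$ cuts off the apex of the cone $x_2\geq\epsilon^2$, $x_3\geq\epsilon^3$. The feasible nonbases of (\ref{eq:tight}) are $\{1,2\}$ and $\{1,3\}$. Both contain the redundant index, though never in the last position. This is why we keep only the last index, and why we renumber to make sure that it is new.

Lemma~\ref{lem:last} can also be used inside the algorithm of \cite{FGS}. The recursive step there has to produce at least one nonredundant index outside $S$, given an index $r$ that $S$ does not imply. One call of Extend($r$) does this.

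One gap to Clarkson's method remains. He spends $\mathcal{O}(nd)$ arithmetic operations on each new constraint, whereas we solve an LP. We do not know whether a polynomial number of oracle queries suffices for this step.

\end{document}
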